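\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

\title{Constraint Satisfaction with Advice in One Greedy Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoshal, Makarychev, and Makarychev proved that very noisy advice about an optimal solution suffices to solve Max Cut and Max 2-Lin almost optimally once the average degree is a large constant. Their algorithm solves a convex program and rounds its solution. We give a simpler proof of this theorem, and also of its companion for Max 3-Lin.
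\begin{itemize}
\item For Max Cut and Max 2-Lin, one greedy pass over the variables achieves the same guarantee in linear time, for weighted and unweighted instances. There is no relaxation and no rounding. The analysis is a one-line identity followed by a variance computation.
\item For nearly satisfiable Max 3-Lin, we group the constraints into sunflowers. The analysis then needs a single application of Hoeffding's inequality, and it works under a weaker assumption on the number of constraints.
\end{itemize}
\end{abstract}

\section{Introduction}

A machine-learned predictor may guess each bit of an optimal solution only slightly better than a coin flip. Ghoshal, Makarychev, and Makarychev~\cite{GMM25} and, independently, Cohen-Addad, d'Orsi, Gupta, Lee, and Panigrahi~\cite{CdGLP24} discovered that even such guesses help in solving constraint satisfaction problems. Both papers extract the useful information from the guesses by solving a linear program. In this paper, we show that for Max Cut and Max 2-Lin a greedy rule is enough.

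We use the two models of~\cite{GMM25}. Fix an optimal solution $x^*\in\{-1,1\}^n$, called the ground truth, and a parameter $\eps\in(0,1]$. The algorithm knows $\eps$ but not $x^*$.
\begin{itemize}
\item {\bf Label Advice.} The algorithm sees independent random signs $\tilde x_1,\dots,\tilde x_n\in\{-1,1\}$ with $\Pr(\tilde x_i=x_i^*)=\frac{1+\eps}{2}$. Equivalently, $\E\,\tilde x_i=\eps x_i^*$.
\item {\bf Variable Subset Advice.} Each value $x_i^*$ is revealed independently with probability $\eps$.
\end{itemize}
Filling in the unrevealed values with fair coin flips turns the second kind of advice into the first. We therefore state all results for label advice.

\paragraph{The Problems.} We consider the following family of problems.
\begin{definition}[Max $k$-Lin and Max Cut]
An instance of Max $k$-Lin has variables $x_1,\dots,x_n\in\{-1,1\}$ and $m$ constraints, indexed by distinct $k$-element sets $C\subseteq[n]$. Constraint $C$ requires that $\prod_{i\in C}x_i=c_C$, where $c_C\in\{-1,1\}$, and has weight $w_C\ge0$. The instance is unweighted if all its constraints have weight $1$. Max Cut is the special case in which $k=2$ and every $c_C$ equals $-1$.
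\end{definition}
We write $W$ for the total weight, $\val(x)$ for the weight of the constraints that $x$ satisfies, and $OPT=\val(x^*)$. A uniformly random assignment shows that $OPT\ge W/2$. An instance is $(1-\delta)$-satisfiable if $OPT\ge(1-\delta)W$. Throughout, $\sgn(0)=1$.

\subsection{Our results}

Our main result is a new proof of the theorem of~\cite{GMM25} on Max Cut and Max 2-Lin.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an instance of Max Cut or Max 2-Lin and label advice with parameter $\eps$, performs $O(n+m)$ arithmetic operations and outputs an assignment $x$ with
\[
\E[\val(x)]\ \ge\ OPT-\frac1{2\eps}\sqrt{n\sum_{i<j}w_{ij}^2}.
\]
If the instance is unweighted and has average degree $\Delta=2m/n$, then
$\E[\val(x)]\ge\big(1-\frac{\sqrt2}{\eps\sqrt\Delta}\big)\,OPT$.
\end{theorem}

This contains Theorems~1.4 and~1.5 of~\cite{GMM25}, which state the factor $1-O(1/(\eps\sqrt\Delta))$ and the additive loss $\eps^{-1}(n\sum_{ij}w_{ij}^2)^{1/2}$. There, both are deduced from a theorem about quadratic forms with additive loss $\eps^{-1}\sqrt n\,\|A\|_F$, where $\|A\|_F$ is the Frobenius norm. We do not need that theorem, but a damped version of the greedy pass proves it as well, with a smaller constant.

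\begin{theorem}\label{thm:qp}
There is a deterministic polynomial-time algorithm that, given a symmetric matrix $A\in\R^{n\times n}$ with zero diagonal and label advice about any fixed $x^*\in\{-1,1\}^n$, outputs $x'\in\{-1,1\}^n$ with
\[
\E\langle x',Ax'\rangle\ \ge\ \langle x^*,Ax^*\rangle-\frac{\sqrt n\,\|A\|_F}{\sqrt2\,\eps}.
\]
\end{theorem}

Finally, we give a short proof of the remaining algorithmic result of~\cite{GMM25}.

\begin{theorem}\label{thm:3lin}
There is a randomized polynomial-time algorithm that, given $\delta\in(0,1/2]$, a $(1-\delta)$-satisfiable unweighted instance of Max 3-Lin, and label advice with parameter $\eps$, outputs an assignment that violates
\[
O\big(\sqrt\delta\,m+\eps^{-6}\ln^2(1/\delta)\,n\big)
\]
constraints in expectation. In particular, it satisfies a $1-O(\sqrt\delta)$ fraction of the constraints in expectation if $m\ge\delta^{-1/2}\ln^2(1/\delta)\,\eps^{-6}n$.
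\end{theorem}

Theorem~1.6 of~\cite{GMM25} assumes that $m\ge\delta^{-1}\ln(1/\delta)\,\eps^{-6}n$. This implies our assumption because $\ln(1/\delta)\le\delta^{-1/2}$. (For $\delta>1/2$ the conclusion is trivial.) We do not revisit the hardness results of that paper.

\paragraph{Discussion.} The algorithm behind Theorem~\ref{thm:main} fixes the variables one at a time. It gives each variable its best value, pretending that every variable $x_j$ not yet fixed equals $\tilde x_j/\eps$. One might expect early mistakes to compound, since later decisions depend on them. They do not, because we compare each decision with a hybrid solution that follows the algorithm on the earlier variables and the ground truth on the later ones. The algorithm knows the first part of this hybrid exactly. Its error about the second part is a fixed linear function of the noise in the advice, and so does not depend on the choices it has made.

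\subsection{Comparison with Earlier Works}

The proof in~\cite{GMM25} maximizes the concave function $\langle x,A\tilde x\rangle-\|A(\eps x-\tilde x)\|_1$ over $[-1,1]^n$. It shows that this function, divided by $\eps$, is a lower bound on $\langle x,Ax\rangle$, estimates its expected value at $x^*$ by a second moment computation, and rounds the fractional maximizer. Cohen-Addad et al.~\cite{CdGLP24} solve and round a related linear program, following Arora, Karger, and Karpinski~\cite{AKK99}. Attias, Gao, and Reyzin~\cite{AGR25} adapt the program of~\cite{GMM25} to Max 2-SAT. Our proof of Theorem~\ref{thm:main} keeps two things from these works: the unbiased estimate $\tilde x/\eps$ and the second moment computation. It removes the auxiliary objective, the linear programming solver, and the rounding step.

Greedy placement analyzed through hybrid solutions comes from the work of Goldreich, Goldwasser, and Ron~\cite{GGR98} on dense Max Cut. They place blocks of vertices using a fresh sample for each block. Mathieu and Schudy~\cite{MS08} place single vertices in random order and use a martingale analysis; see also~\cite{Yar14}. In our setting, the order is arbitrary and one advice vector serves for all steps. To our knowledge, the hybrid argument has not been used before to prove Theorem~\ref{thm:main}.

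Two recent papers use related ideas for estimating the optimal value. Dong, Peng, Vakilian, Velusamy, and Xu~\cite{DPVVX26} assign a few high-degree variables greedily from debiased advice in a streaming algorithm, which does not output an assignment. Bei and Wu~\cite{BW26} study random restrictions. They write the difference of two values of a multilinear form as an inner product, much as in our Lemma~\ref{lem:hybrid}, but obtain their comparison point by maximizing an auxiliary polynomial.

For Max 3-Lin, the plan of taking majority votes to reduce the problem to Max 2-Lin is due to~\cite{GMM25}. That paper separates heavy constraints from light ones. The two kinds have different reductions and different analyses, and the light ones require McDiarmid's inequality because their votes are dependent. We replace this case distinction with one decomposition in which the votes within each group are independent. The counting step is the classical sunflower argument of Erd\H{o}s and Rado~\cite{ER60}.

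\section{Greedy Algorithm for Max Cut and Max 2-Lin with Advice}\label{sec:greedy}

In this section, we prove Theorem~\ref{thm:main}. Let $a_{ij}=a_{ji}=c_{ij}w_{ij}$ if there is a constraint on $\{i,j\}$, and let $a_{ij}=w_{ij}=0$ otherwise. That constraint contributes $(w_{ij}+a_{ij}x_ix_j)/2$ to the value of $x$, so
\[
\val(x)=\frac{W+f(x)}2,\qquad\text{where}\qquad f(x)=\sum_{i<j}a_{ij}x_ix_j .
\]
We run the following procedure with $y=\tilde x/\eps$. It reads each constraint twice.

\begin{mdframed}[nobreak=true]
\noindent{\bf Algorithm} \textsc{Greedy}

\smallskip
\noindent{\bf Input:} Coefficients $a_{ij}$ and a vector $y\in\R^n$.

\noindent{\bf Output:} An assignment $x\in\{-1,1\}^n$.

\smallskip
\noindent For $i=1,\dots,n$, set $x_i=\sgn(h_i)$, where
\begin{equation}\label{eq:h}
h_i=\sum_{j<i}a_{ij}x_j+\sum_{j>i}a_{ij}y_j .
\end{equation}
\end{mdframed}

The analysis rests on an identity. Its $i$-th term is the loss from replacing $u_i$ with $x_i$ in the hybrid $(x_1,\dots,x_{i-1},u_i,\dots,u_n)$.

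\begin{lemma}\label{lem:hybrid}
Let $x,y,u\in\R^n$. Define $h_i$ by~\eqref{eq:h}, and let $e_i=\sum_{j>i}a_{ij}(y_j-u_j)$. Then
\[
f(u)-f(x)=\sum_{i}(u_i-x_i)(h_i-e_i).
\]
\end{lemma}
\begin{proof}
Multiply $u_iu_j-x_ix_j=(u_i-x_i)u_j+(u_j-x_j)x_i$ by $a_{ij}$ and sum over $i<j$. The coefficient of $u_i-x_i$ is $\sum_{j>i}a_{ij}u_j+\sum_{j<i}a_{ij}x_j=h_i-e_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:hybrid} with $u=x^*$. The variables $y_j-x_j^*$ are independent, with mean $0$ and variance $\eps^{-2}-1$. Hence
\begin{equation}\label{eq:moments}
\E\,e_i=0\qquad\text{and}\qquad \E\,e_i^2\le\eps^{-2}\sum_{j>i}a_{ij}^2 .
\end{equation}
The greedy choice gives $x_ih_i=|h_i|\ge x_i^*h_i$, that is, $(x_i^*-x_i)h_i\le0$. Therefore, for every outcome of the advice,
\[
f(x^*)-f(x)\ \le\ \sum_i(x_i-x_i^*)\,e_i\ \le\ \sum_i\big(|e_i|-x_i^*e_i\big).
\]
Take expectations, and use~\eqref{eq:moments} and the Cauchy--Schwarz inequality:
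\[
OPT-\E[\val(x)]=\frac12\,\E\big[f(x^*)-f(x)\big]\le\frac12\sum_i\E|e_i|
\le\frac12\sqrt{n\sum_i\E\,e_i^2}\le\frac1{2\eps}\sqrt{n\sum_{i<j}w_{ij}^2}.
\]
For an unweighted instance, the last expression is $\frac{\sqrt{nm}}{2\eps}=\frac{m}{\eps\sqrt{2\Delta}}$, and $m\le2\,OPT$.
\end{proof}

\begin{remark}
The proof uses only pairwise independence of the advice. Also, the algorithm can run online: when a variable arrives with its constraints and the advice for its neighbors, it can be fixed at once.
\end{remark}

\section{Quadratic Forms with Advice}\label{sec:qp}

We now prove Theorem~\ref{thm:qp}. Let $A=(a_{ij})\ne0$ and define $f$ as before, so that $\langle x,Ax\rangle=2f(x)$. The argument of Section~\ref{sec:greedy} already gives the loss $\sqrt2\,\eps^{-1}\sqrt n\,\|A\|_F$. The only purpose of this section is to bring the constant $\sqrt2$ below the constant $1$ obtained in~\cite{GMM25}. We do so by damping the greedy step, which is the quadratic regularization familiar from online convex optimization~\cite{Zin03}.

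\begin{mdframed}[nobreak=true]
\noindent{\bf Algorithm} \textsc{Damped-Greedy}

\smallskip
\noindent{\bf Input:} Matrix $A$ and advice $\tilde x$.

\noindent{\bf Output:} An assignment $x'\in\{-1,1\}^n$.
\begin{enumerate}
\item Let $y=\tilde x/\eps$ and $\lambda=\|A\|_F/(\eps\sqrt{2n})$.
\item For $i=1,\dots,n$, compute $h_i$ by~\eqref{eq:h} and let $x_i$ be the point of $[-1,1]$ nearest to $h_i/\lambda$.
\item Let $x'$ be the output of \textsc{Greedy} on the vector $x$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
Let $d=x^*-x$. Then $d_i(h_i-\lambda x_i)\le0$ for every $i$. Indeed, if $h_i>\lambda x_i$ then $x_i=1$ and $d_i\le0$, and if $h_i<\lambda x_i$ then $x_i=-1$ and $d_i\ge0$. Lemma~\ref{lem:hybrid} with $u=x^*$ now gives
\[
f(x^*)-f(x)\le\langle d,\lambda x-e\rangle=\langle d,\lambda x^*-e\rangle-\lambda\|d\|_2^2\le\frac{\|\lambda x^*-e\|_2^2}{4\lambda},
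\]
where the last step completes the square. By~\eqref{eq:moments}, we have $\E\,e=0$ and $\E\|e\|_2^2\le\|A\|_F^2/(2\eps^2)=\lambda^2n$. Thus
\[
\E\big[f(x^*)-f(x)\big]\le\frac{\lambda^2n+\lambda^2n}{4\lambda}=\frac{\lambda n}2 .
\]
Step 3 is the usual coordinate-wise rounding, and it loses nothing. To see this, let $h'_i$ be the numbers it computes, and apply Lemma~\ref{lem:hybrid} to its output $x'$, with $x$ in the role of both $y$ and $u$. The error terms vanish, so $f(x)-f(x')=\sum_i(x_i-x'_i)h'_i\le0$. The expected loss in the quadratic form $2f$ is therefore at most $\lambda n=\sqrt n\,\|A\|_F/(\sqrt2\,\eps)$.
\end{proof}

\begin{remark}
For rational inputs, one can avoid the square root by replacing $\lambda$ with $r\lambda$, where $r\in[1/2,2]$ makes $r\lambda$ a power of two. This multiplies the bound by $(r+1/r)/2\le5/4$, and $5/(4\sqrt2)$ is still less than $1$. All numbers then have polynomial bit length: if $D$ is a common denominator of the numbers $a_{ij}/(r\lambda)$ and $a_{ij}y_j/(r\lambda)$, then $D^ix_i$ is an integer, by induction on $i$.
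\end{remark}

\section{Sunflower Algorithm for Max 3-Lin with Advice}\label{sec:3lin}

In this section, we prove Theorem~\ref{thm:3lin}. As in~\cite{GMM25}, we use the Goemans--Williamson algorithm, with the following guarantee.

\begin{theorem}[\cite{GW95}; see also~\cite{MM17}]\label{thm:GW}
There is a randomized polynomial-time algorithm that, given a list of $M$ constraints of the form $x_ix_j=\pm1$ (possibly with repetitions) such that some assignment violates only $b$ of them, finds an assignment that violates $O(\sqrt{bM})$ of them in expectation.
\end{theorem}

Constraints $x_i=c$ may be allowed too: rewrite them as $x_0x_i=c$ with a new variable $x_0$, and multiply the final assignment by $x_0$.

Write $x_S=\prod_{i\in S}x_i$. A \emph{sunflower} with \emph{core} $K$, where $|K|\in\{1,2\}$, is a set $F$ of constraints that all contain $K$ and whose \emph{petals} $C\setminus K$ are pairwise disjoint. Let $r=3-|K|$ be the size of a petal. We call $F$ \emph{large} if
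\[
|F|\ \ge\ t_r=\big\lceil 8\eps^{-2r}\ln(1/\delta)\big\rceil .
\]

\begin{mdframed}[nobreak=true]
\noindent{\bf Algorithm} \textsc{Sunflower-Vote}

\smallskip
\noindent{\bf Input:} An instance $\Phi$ of Max 3-Lin, advice $\tilde x$, and $\delta$.

\noindent{\bf Output:} An assignment $x\in\{-1,1\}^n$.
\begin{enumerate}
\item For every core $K$, greedily find an inclusion-maximal sunflower with core $K$ among the remaining constraints. If one of these sunflowers is large, set it aside and repeat this step. Otherwise, discard the remaining constraints.
\item For each sunflower $F$ set aside, with core $K$, let
$\sigma_F=\sgn\big(\sum_{C\in F}c_C\,\tilde x_{C\setminus K}\big)$. For each $C\in F$, add the two constraints
\[
x_K=\sigma_F\qquad\text{and}\qquad x_{C\setminus K}=\sigma_Fc_C
\]
to a list $\Psi$, which is initially empty.
\item Run the algorithm of Theorem~\ref{thm:GW} on $\Psi$ and return its output.
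\end{enumerate}
\end{mdframed}

Step 1 is repeated at most $m+1$ times, so the running time is polynomial. The analysis uses two lemmas, which we prove in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:discard}
Step 1 discards at most $t_1t_2\,n$ constraints.
\end{lemma}

\begin{lemma}\label{lem:vote}
In expectation, $x^*$ violates at most $10\delta m$ constraints of $\Psi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:3lin}]
The list $\Psi$ has at most $2m$ constraints, each on one or two variables. By Theorem~\ref{thm:GW}, Lemma~\ref{lem:vote}, and concavity of the square root, the output $x$ violates $O(\sqrt\delta\,m)$ of them in expectation. The product of the two constraints created for $C$ is $x_C=c_C$. So if $x$ violates $C$, then either $C$ was discarded or $x$ violates one of these two constraints. By Lemma~\ref{lem:discard}, the number of discarded constraints is $O(\eps^{-6}\ln^2(1/\delta)\,n)$.
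\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:discard} and~\ref{lem:vote}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:discard}]
The discarded constraints that contain a given pair form a sunflower, so there are fewer than $t_1$ of them. Now fix a variable $i$. The last maximal sunflower found for the core $\{i\}$ has fewer than $t_2$ petals, and they cover fewer than $2t_2$ variables. By maximality, every discarded constraint that contains $i$ also contains one of these variables. Hence $i$ lies in at most $2t_1t_2$ discarded constraints. Sum over $i$ and divide by $3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vote}]
The sunflowers do not depend on the advice. Fix one of them, $F$, with core $K$ and petal size $r$, and suppose that $x^*$ violates $b$ of its constraints. We claim that, in expectation, $x^*$ violates at most $8b+2\delta|F|$ of the $2|F|$ constraints created for $F$. This is trivial if $b>|F|/4$, so assume that $b\le|F|/4$.

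Since the petals are disjoint, the signs $Z_C=x_K^*\,c_C\,\tilde x_{C\setminus K}$, for $C\in F$, are independent. The mean of $Z_C$ is $\eps^rc_Cx_C^*$, which equals $\eps^r$ if $x^*$ satisfies $C$ and $-\eps^r$ otherwise. So their sum has mean $\eps^r(|F|-2b)\ge\eps^r|F|/2$. By Hoeffding's inequality,
\[
\Pr(\sigma_F\ne x_K^*)\le\Pr\Big(\sum_{C\in F}Z_C\le0\Big)\le e^{-\eps^{2r}|F|/8}\le\delta .
\]
If $\sigma_F=x_K^*$, then $x^*$ violates exactly $b$ of the constraints created for $F$; otherwise, it violates at most $2|F|$. This proves the claim. The sunflowers share no constraints, and $x^*$ violates at most $\delta m$ constraints of $\Phi$. Summing over all sunflowers gives the bound $8\delta m+2\delta m$.
\end{proof}

\end{document}
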